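# The Niebur–Poincaré generating function of an arbitrary Fuchsian group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bringmann, Jorgenson and Smajlović proved that, for a Fuchsian group of finite covolume with a cusp, the generating function of the Niebur–Poincaré series at $s=1$ completes to a polar harmonic Maass form. They also wrote it as a conditionally convergent series over cosets. We treat every Fuchsian group with a cusp, including infinitely generated ones. Limit points as $s\to1^+$ always exist, and each satisfies their theorem. The limit exists if and only if the series over cosets converges. This happens for every normal subgroup of a finitely generated group, but fails for a subgroup of $\Gamma_0(4)$ of the first kind. Given a spectral gap, we replace their logarithmic error term by a power saving.

## 1. Introduction

Let $\Gamma\subset\mathrm{PSL}_2(\mathbb R)$ be **any** discrete group in which the stabiliser $\Gamma_\infty$ of $\infty$ is generated by $z\mapsto z+1$. Let $V\in(0,\infty]$ be the area of $M=\Gamma\backslash\mathbb H$, with $1/\infty=0$. Write $z=x+iy$, $q=e(z)=e^{2\pi iz}$, $\Delta=-y^2(\partial_x^2+\partial_y^2)$, and
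$$\mathsf P[\varphi](\tau)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\varphi(\gamma\tau),\qquad \operatorname{ht}\tau=\max_{\gamma}\operatorname{Im}\gamma\tau,\qquad D=\{(z,\tau):z\notin\Gamma\tau\}.$$
Throughout, $1<s\le2$ and $\lambda=s(s-1)$. The Niebur–Poincaré series $j_{n,s}$ and their generating function, for $y>\operatorname{ht}\tau$, are given by
$$\phi_{n,s}(z)=2\pi\sqrt{ny}\,I_{s-1/2}(2\pi ny)e(-nx),\qquad j_{n,s}=\mathsf P[\phi_{n,s}],\qquad \mathcal F_s(z,\tau)=\sum_{n\ge1}j_{n,s}(\tau)q^n .$$
Let $E(\tau,s)=\mathsf P[y^s](\tau)$. Let $G_s>0$ be the kernel of $R_\lambda=(\Delta+\lambda)^{-1}$ on $M$; its sign is opposite to that in [BJS]. Put
$$\mathcal G_s(z,\tau)=E(\tau,s)-G_s(z,\tau),\qquad S_\varepsilon(z,\tau)=\sum_{\substack{\gamma\in\Gamma_\infty\backslash\Gamma\\ \operatorname{Im}\gamma\tau>\varepsilon}}\left(\frac1{1-e(z-\gamma\tau)}-\frac1{1-e(z-\overline{\gamma\tau})}\right).$$

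### Known results

The generating function was studied for the modular group in [AKN] and for $\Gamma_0(N)$ in [BK, BKLOR]. The most general result I know is [BJS, Theorems 1.1 and 1.4], where "of the first kind" means $V<\infty$. It states that $\mathcal F_1+1/(Vy)=2i\partial_z\mathcal G_1$, that this is a polar harmonic Maass form in each variable, and that
$$S_\varepsilon=\mathcal F_1+O(1/|\log\varepsilon|)\qquad(y>\operatorname{ht}\tau).$$
The sequel [FJS] also assumes $V<\infty$. The proofs use meromorphic continuation to $s=1$ [Ne, Ni, Fa].

For groups of convergence type, meaning $\sum_\gamma e^{-d(i,\gamma i)}<\infty$, all the series converge absolutely at $s=1$, and the situation is classical. This leaves the groups of divergence type and infinite covolume. For them both methods fail: $G_s$ tends to infinity but is $o(1/(s-1))$, so it has no meromorphic continuation to $s=1$.

For lattices, Good [Go] obtained the error exponent $2/3$ for the related orbit counts and Weyl sums; see also [RR]. Chatzakos–Dimakis [CD] and Voskou [Vo] obtained the exponent $1/2$, up to logarithms, for unweighted orbit counts at almost every point.

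### New results

**Theorem A.** *For every $\Gamma$, every sequence $s\to1^+$ has a subsequence along which $\mathcal G_s$ converges in $C^\infty(D)$. Let $\mathcal G$ be such a limit, and put $\widehat{\mathcal F}=2i\partial_z\mathcal G$ and $\mathcal F=\widehat{\mathcal F}-1/(Vy)$.*

1. *Along the subsequence, $\mathcal F_s\to\mathcal F$ locally uniformly on $y>\operatorname{ht}\tau$.*
2. *In $\tau$, the function $\mathcal F$ is $\Gamma$-invariant and harmonic off $\Gamma z$. It is $O(|\tau-z|^{-1})$ near $z$, and bounded on $M$ outside any neighbourhood of $z$.*
3. *In $z$, the function $\widehat{\mathcal F}$ has weight two and vanishes at every cusp. The function $\mathcal F$ is meromorphic, with poles only on $\Gamma\tau$. Its polar part at $\tau$ is $\frac{i|\mathrm{Stab}_\tau|}{2\pi(z-\tau)}$.*
4. *Any two limits $\mathcal G$ differ by a harmonic function of $z\in M$ alone. In particular, $\mathcal F(z,\tau)-\mathcal F(z,\tau')$ does not depend on the subsequence.*

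Call $\Gamma$ **regular** if $\mathcal G$ is unique. Equivalently, $\lim_{s\to1^+}\mathcal F_s$ exists. For regular groups, [BJS, Theorem 1.1] therefore holds as stated, with values at $s=1$ read as limits.

**Theorem B.** *For every $\Gamma$, the sums $S_\varepsilon$ stay locally bounded on $D$ as $\varepsilon\to0$, and*
$$S_\varepsilon(z,\tau)-S_\varepsilon(z,\tau')\to\mathcal F(z,\tau)-\mathcal F(z,\tau')\qquad(z\notin\Gamma\tau\cup\Gamma\tau').$$
*If $\Gamma$ is regular, then $S_\varepsilon\to\mathcal F$ locally uniformly on all of $D$. Conversely, if $S_\varepsilon(\cdot,\tau)$ converges on a nonempty open set for one $\tau$, then $\Gamma$ is regular.*

Let $\theta\in[0,\frac12]$ be maximal such that the spectrum of $\Delta$ avoids the open interval $(0,\theta(1-\theta))$.

**Theorem C.**

1. *$\Gamma$ is regular if it is of convergence type, if $\theta>0$, or if it has infinite index in its normaliser. In particular, $\Gamma$ is regular if it is normal in a finitely generated Fuchsian group.*
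2. *There is a group $\Gamma\subset\Gamma_0(4)/\{\pm1\}$ with limit set $\mathbb R\cup\{\infty\}$ such that $\lim_{s\to1^+}j_{1,s}(\tau)$ exists for no $\tau$.*

So the passage to a subsequence in Theorem A cannot be avoided.

**Theorem D.** *Suppose $\theta>0$, and put $\ell=\log(1/\varepsilon)$.*

1. *$S_\varepsilon-\mathcal F=O(\varepsilon^{\min(\theta,1/3)})$, locally uniformly on $D$.*
2. *Let $\omega>0$ be nondecreasing with $\sum_k\omega(k)^{-2}<\infty$. For almost every $\tau$, locally uniformly in $z$,*
$$S_\varepsilon-\mathcal F=O\big(\varepsilon^\theta+\varepsilon^{1/2}\,\ell\,\omega(\ell)\big).$$
3. *For $\mathrm{PSL}_2(\mathbb Z)$, where $\theta=\frac12$, the bound in (2) cannot be replaced by $o(\varepsilon^{1/2})$ on any set of $\tau$ of positive measure.*

Every lattice has $\theta>0$, and congruence groups have $\theta\ge25/64>1/3$ by [KS]. For lattices, the exponent in (1) corresponds to Good's, and I do not improve on it. The point of (1) is that it needs no finiteness assumption.

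**Example.** Let $\Gamma$ be the second commutator subgroup of $\mathrm{PSL}_2(\mathbb Z)$, rescaled to have cusp width one. It is of divergence type and infinite covolume. Write $\eta(6z)^4=\sum a_nq^n$ and $\mathcal E(z)=\sum a_nq^n/n$. We show in §6 that
$$\mathcal F(z,\tau)=\lim_{\varepsilon\to0}S_\varepsilon(z,\tau)=\frac{\eta(6z)^4}{\mathcal E(\tau)-\mathcal E(z)}.\tag{1}$$

### Method and credit

Two facts replace meromorphic continuation. First, the heat flow of a compactly supported function of mean zero is locally $O(1/t)$ on every $M$ (Lemma 2). Second, the sharply truncated Poincaré series solve an exact damped wave equation in $t=\log(1/\varepsilon)$ (Lemma 3).

Renormalised Green's functions on parabolic surfaces are classical [Na], and regularity is analogous to normality of a recurrent Markov chain [KSK]. Differential equations for orbit counts and horocycle averages appear in [LP, Bu]. The comparison of damped waves with heat flow is known as the diffusion phenomenon [CH]. The maximal argument in Lemma 6(b) follows [CD, Vo].

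## 2. The resolvent near zero

Functions on $M$ are identified with $\Gamma$-invariant functions on $\mathbb H$, and $\|\cdot\|$ is the norm of $L^2(M)$. We write $K$ for the image in $M$ of an arbitrarily large closed disc. Implied constants may depend on $\Gamma$ and $K$.

We use the following standard facts, valid for every Fuchsian group [El, Fa]. The operator $\Delta$ is essentially self-adjoint, and $\langle\Delta u,u\rangle=\|\nabla u\|^2$ on its domain. Its $L^2$-kernel consists of the constants if $V<\infty$, and is zero otherwise. We have
$$G_s(z,w)=\sum_{\gamma\in\Gamma} g_s(z,\gamma w),\qquad g_s(z,w)=\tfrac1{2\pi}Q_{s-1}(\cosh d(z,w)),$$
and $\lambda g_s(z,\cdot)$ is a probability density on $\mathbb H$. So $\lambda R_\lambda$ is positive, contracts $L^\infty$, and preserves integrals. Separating variables for $\Gamma_\infty$ and summing over cosets gives, for $y>\operatorname{ht}\tau$,
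$$G_s(z,\tau)=\frac{y^{1-s}}{2s-1}E(\tau,s)+\frac1\pi\operatorname{Re}\sum_{n\ge1}\sqrt{\frac yn}\,K_{s-1/2}(2\pi ny)\,j_{n,s}(\tau)e(nx).\tag{2}$$

We also use interior elliptic estimates. A locally bounded family with locally bounded Laplacians is equicontinuous, and
$$\sup_K|g|\ll T\|g\|+T^{-1}\|\Delta g\|\qquad(T\ge1).\tag{3}$$
The spectral theorem and equicontinuity give, for $b\in L^1\cap L^\infty$,
$$\lambda R_\lambda b\to V^{-1}\textstyle\int_M b\quad\text{locally uniformly as }\lambda\to0.\tag{4}$$

For $0<\delta\le1$, let $A_\delta$ denote averaging against a smooth radial probability density that is $O(\delta^{-2})$ and supported in a ball of radius $\delta$. Thus $A_\delta u(z)=\langle u,k_z\rangle$, where $k_z\in C_c^\infty(M)$ has integral one. We have
$$\sup_K|A_\delta u|\ll\delta^{-1}\|u\|,\qquad |A_\delta u(z)-u(z)|\ll\delta^2\sup_{B(z,\delta)}|\Delta u|.\tag{5}$$

**Lemma 1.** *Let $u$ be continuous and bounded below on $\mathbb H$, and let $u\ge0$ on a closed, possibly empty, set $C$. If $u$ is $C^2$ with $(\Delta+\lambda)u\ge0$ off $C$, then $u\ge0$.*

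*Proof.* The function $p=P_{s-1}(\cosh d(\cdot,i))$ is positive, tends to infinity, and satisfies $(\Delta+\lambda)p=0$. If $u+\eta p$ were negative somewhere for some $\eta>0$, it would have a negative minimum off $C$. There $(\Delta+\lambda)(u+\eta p)<0$, a contradiction. ∎

**Lemma 2.** *Let $f$ be smooth and supported in $K$, and let $0<\lambda\le2$.*

(a) *If $\int f=0$, then $\sup_M|R_\lambda f|\ll\|f\|_\infty$.*

(b) *The oscillation of $R_\lambda f$ on $K$ is $O(\|f\|_\infty)$. If $\int f=0$, then $R_\lambda f(\tau)-R_\lambda f(\tau')$ converges locally uniformly as $\lambda\to0$.*

(c) *If $\int f=0$, then $\sup_K|e^{-t\Delta}f|\ll\|f\|_\infty/(1+t)$.*

*Proof.* We may assume that $f$ is real and $\|f\|_\infty=1$. Put $u=R_\lambda f$, so that $|\Delta u|\le2$.

(a) Let $c$ be the mean of $u$ on a slightly larger disc. By Poincaré's inequality,
$$\|\nabla u\|^2\le\langle f,u\rangle=\langle f,u-c\rangle\ll\|\nabla u\|.$$
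So $u-c$ is bounded in $L^2$ of that disc, and hence uniformly on $K$.

The function $u$ has a zero in the connected set $K$. Otherwise Lemma 1 would give it one sign on $M$, contradicting $\int u=\lambda^{-1}\int f=0$. Thus $u=O(1)$ on $K$. Lemma 1, applied to $\max_K|u|\pm u$, extends this bound to $M$.

(b) We have $A_1u(z)-A_1u(z')=\langle f,R_\lambda(k_z-k_{z'})\rangle$. So (a) and (5) bound the oscillation.

If $\int f=0$, then $\langle R_\lambda f,f\rangle$ is monotone in $\lambda$ and bounded, so it converges. By polarisation, $A_1u(z)-A_1u(z')$ converges. The family $u$ is bounded and equicontinuous, and its limit points as $\lambda\to0$ solve $\Delta u=f$. The difference $h$ of two limit points is harmonic, so $h=A_1h$, which is constant.

(c) We may assume $t\ge1$. Take $\lambda=1/t$. Fix $0\le\rho\in C_c^\infty(M)$ with $\rho\ge1$ on a neighbourhood $K'$ of $K$. Put $v=R_\lambda\rho$ and $m=\sup_Mv$.

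By Lemma 1, the supremum is attained on the support of $\rho$. By (b), $\min_Kv\ge m-O(1)$. Since also $v\ge R_2\rho>0$, we get $\min_Kv\gg m$. Now (a) and Lemma 1 give
$$|R_\lambda f|\ll v/m\quad\text{on all of }M.$$
Moreover $\|v\|^2\le m\int v\ll m/\lambda$.

If $|g|\le1_{K'}$, then $|R_\lambda g|\le v$. Hence, for $j=0,1,2$,
$$|\langle\Delta^je^{-t\Delta}f,g\rangle|\le\sup_{\Lambda\ge0}\big(\Lambda^j(\Lambda+\lambda)^2e^{-t\Lambda}\big)\,\|R_\lambda f\|\,\|R_\lambda g\|\ll\lambda^2\frac{\|v\|^2}m\ll\frac1t .$$
So $\Delta^je^{-t\Delta}f$ is $O(1/t)$ in $L^1(K')$ for $j=0,1,2$. In dimension two, local $L^1$ bounds for $F$ and $\Delta F$ give a local $L^2$ bound for $F$, and local $L^2$ bounds for both give a local uniform bound. This proves (c). ∎

## 3. Proof of Theorem A

**The coefficients.** Fix $y_0\in(0,1]$ and a smooth function $\chi(y)$ with values in $[0,1]$, equal to $0$ for $y\le y_0$ and to $1$ for $y\ge2y_0$. Put $\psi_n(y)=2\sinh(2\pi ny)$ for $n\ge1$, and $\psi_0(y)=y$. The functions $\phi_n=\psi_n(y)e(-nx)$ are harmonic, and $\phi_n=\phi_{n,1}$ for $n\ge1$. Define
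$$f_n=\mathsf P\big[\Delta((1-\chi)\phi_n)\big]=-\Delta\mathsf P[\chi\phi_n].$$
These functions are smooth and supported in one compact set. For $n\ge1$ they have mean zero.

The function $\varphi=(1-\chi)\phi_{n,s}$ is bounded on $\mathbb H$. By Lemma 1 it equals the integral of $(\Delta+\lambda)\varphi$ against $g_s$. Summing over cosets gives $\mathsf P[\varphi]=R_\lambda\mathsf P[(\Delta+\lambda)\varphi]$. The function $\mathsf P[(\Delta+\lambda)\varphi]$ has mean zero, is supported in a fixed compact set, and tends uniformly to $f_n$. So Lemma 2(a) gives, locally uniformly,
$$j_{n,s}=\mathsf P[\chi\phi_n]+R_\lambda f_n+o(1)\qquad(s\to1^+).\tag{6}$$
By Lemma 2(b), $j_{n,s}(\tau)-j_{n,s}(\tau')$ converges.

**Compactness.** If $d(z,\Gamma\tau)>\delta$, the mean value property gives $R_\lambda k_z(\tau)=\kappa_sG_s(z,\tau)$, where $\kappa_s\ge1$ and $\kappa_s\to1$. By Lemma 2(a),
$$G_s(z,\tau)-G_s(z',\tau)=O_\delta(1)\tag{7}$$
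for $z,z'\in K$ and **all** $\tau\in M$ at distance greater than $\delta$ from both. By (4) and (7), $\lambda G_s\to1/V$ locally uniformly on $D$.

Integrate (2) over a fixed high horocycle $y=y_*$. This gives $(s-1)E(\tau,s)\to1/V$, and then
$$E(\tau,s)=\int_0^1G_s(x+iy_*,\tau)\,dx+O(1).$$
By (7), $\mathcal G_s$ is locally bounded on $D$. Also $\Delta_z\mathcal G_s=\lambda G_s$ and $\Delta_\tau\mathcal G_s=-\lambda\mathcal G_s$. Elliptic estimates for $\Delta_z+\Delta_\tau$, applied first to $\lambda G_s$ and then to $\mathcal G_s$, give precompactness in $C^\infty(D)$. Every limit is invariant in both variables and satisfies
$$\Delta_z\mathcal G=1/V,\qquad\Delta_\tau\mathcal G=0.\tag{8}$$

**Part (1).** Take Fourier coefficients of $\mathcal G_s$ at any height $y_*>\operatorname{ht}\tau$. Since $K_{s-1/2}\ge K_{1/2}$, we get $j_{n,s}(\tau)\ll ne^{2\pi ny_*}$, uniformly in $s$ and locally uniformly in $\tau$. We also get convergence $j_{n,s}\to j_n$ along the subsequence. Passing to the limit in (2) gives
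$$\mathcal G(z,\tau)=\frac{2+\log y}V-\frac1{2\pi}\operatorname{Re}\sum_{n\ge1}\frac{j_n(\tau)}nq^n\qquad(y>\operatorname{ht}\tau).\tag{9}$$
Hence $\mathcal F=\sum j_n(\tau)q^n=\lim\mathcal F_s$.

**Parts (2) and (3).** The transformation laws follow from the invariance of $\mathcal G$. By (8), $\mathcal G-V^{-1}\log y$ is harmonic in each variable. So on $D$ the function $\mathcal F$ is holomorphic in $z$ and harmonic in $\tau$. Boundedness in $\tau$ away from $z$ follows from (7), (8) and the interior gradient estimate.

The formula $\widehat{\mathcal F}=-\lim2i\partial_zG_s$ does not refer to a cusp. Applying (9) to a conjugate of $\Gamma$, along a further subsequence, shows that $\widehat{\mathcal F}$ has the expansion $1/(Vy)+O(e^{-2\pi y})$ at every cusp.

It remains to find the singularities. Take a small disc $B$ about a point $\tau_0$. For $\tau$ close to $\tau_0$, consider
$$\mathcal G_s(z,\tau)+\sum_{\gamma\tau_0=\tau_0}g_s(z,\gamma\tau).$$
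This function is smooth in $z\in B$ and uniformly bounded on $\partial B$. Its Laplacian $\lambda\sum_{\gamma\tau_0\ne\tau_0}g_s(z,\gamma\tau)$ is nonnegative, subharmonic, and uniformly bounded on $\partial B$, hence on $B$. So the function and its $z$-gradient are uniformly bounded near $\tau_0$. Since $g_1(z,w)=-\frac1{2\pi}\log\left|\frac{z-w}{z-\bar w}\right|$, we obtain
$$\mathcal F(z,\tau)=\frac i{2\pi}\sum_{\gamma\tau_0=\tau_0}\frac1{z-\gamma\tau}+O(1)$$
near $(\tau_0,\tau_0)$. This gives the claims about poles in both variables.

**Part (4).** The difference of two limits is harmonic in $z$ on all of $\mathbb H$, because the singularities cancel. Their coefficients $j_n$ differ by constants. By (9) and unique continuation, the difference is independent of $\tau$. ∎

Formulas (6) and (9), with Lemma 2(b), also give the following criterion, for any fixed $\tau$:
$$\Gamma\text{ is regular}\iff\lim_{\lambda\to0}R_\lambda f_n(\tau)\text{ exists for all }n\ge1.\tag{10}$$

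## 4. Truncated series and a damped wave equation

For $n\ge0$ put
$$\varepsilon=y_0e^{-t},\qquad U_n(t)=\mathsf P[1_{y>\varepsilon}(1-\chi)\phi_n].$$
This is a bounded function of compact support on $M$. For $t\ge0$,
$$\mathsf P[1_{y>\varepsilon}\phi_n]=\mathsf P[\chi\phi_n]+U_n(t).\tag{11}$$

We write $A\lesssim B$ if $|A|\le Ce^{cny_0}B$. Here $C$ may depend on $\Gamma,K,y_0,\chi$, but **$c$ depends only on $\Gamma$**. The compact strip $\Gamma_\infty\backslash\{y_0\le y\le2y_0\}$ covers each point of $M$ a bounded number of times. In particular $\|f_n\|_\infty\lesssim1$.

**Lemma 3.** *Let $\Pi$ be the spectral projection of $\Delta$ onto a bounded interval. Then $X(t)=\Pi U_n(t)$ is a smooth $L^2$-valued function, and for $t\ge0$,*
$$\ddot X+(1+\beta)\dot X+\Delta X=\Pi f_n,\qquad\text{where}\quad0\le\beta(t)\le4\pi ny_0e^{-t}.$$

*Proof.* Let $g$ lie in the range of $\Pi$, so that $g$ is smooth. Put $a(y)=\int_0^1\overline{g(x+iy)}e(-nx)\,dx$ and $\psi=\psi_n$. Unfolding gives
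$$u(t):=\langle U_n(t),g\rangle=\int_\varepsilon^\infty(1-\chi)\psi a\,\frac{dy}{y^2}.$$
So $X$ is weakly smooth on $\mathbb R$, and hence smooth. For $t\ge0$, evaluating at $y=\varepsilon$,
$$\dot u=\psi a/\varepsilon,\qquad\ddot u=\psi a/\varepsilon-\psi'a-\psi a'.$$
Two integrations by parts give
$$\langle U_n(t),\Delta g\rangle=\int_\varepsilon^\infty(1-\chi)\psi\,(4\pi^2n^2a-a'')\,dy=\psi a'-\psi'a+\langle f_n,g\rangle .$$
Adding the last two identities gives the equation, with $\beta=2\varepsilon\psi'(\varepsilon)/\psi(\varepsilon)-2$. The bounds on $\beta$ follow from $1\le r\coth r\le1+r$. ∎

Let $\Pi_0=1_{[0,1]}(\Delta)$, and let $\Pi_T=1_{(T^2,4T^2]}(\Delta)$ for $T=1,2,4,\dots$. Define
$$L_n=\Pi_0U_n+\Delta^{-1}(1-\Pi_0)f_n,\qquad Y_n=U_n-L_n,\qquad Y_{n,T}=\Pi_TY_n .$$
The function $L_n$ is smooth, so $Y_n$ is defined at every point. In $L^2$ we have $Y_n=\sum_TY_{n,T}$.

**Lemma 4.** *For $n\ge0$ and $t\ge0$, we have $T\|Y_{n,T}\|+\|\dot Y_{n,T}\|\lesssim T^{1/2}e^{-t/2}$.*

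*Proof.* First take $t=0$. If $g$ has spectrum in $[0,4T^2]$, then
$$|a(y_0)|^2\ll\int_{y_0}^{2y_0}(|a|^2+|a||a'|)\,dy\ll\|g\|^2+\|g\|\|\nabla g\|\ll T\|g\|^2 .$$
The formula for $\dot u$ gives $\|\dot Y_{n,T}(0)\|\lesssim T^{1/2}$.

Smoothing the jump of $1_{y>y_0}$ over $[y_0,y_0+y_0/T]$ writes $U_n(0)=U'+U''$, with $\|U'\|\lesssim T^{-1/2}$ and $\|\nabla U''\|\lesssim T^{1/2}$. Hence
$$\|Y_{n,T}(0)\|\le\|U'\|+T^{-1}\|\nabla U''\|+T^{-2}\|f_n\|\lesssim T^{-1/2}.$$

Now $X=Y_{n,T}$ solves the homogeneous form of the equation in Lemma 3. The energy
$$W=\|\dot X\|^2+\operatorname{Re}\langle\dot X,X\rangle+\langle\Delta X,X\rangle$$
is comparable to $\|\dot X\|^2+T^2\|X\|^2$, and
$$\dot W=-W-\beta\big(2\|\dot X\|^2+\operatorname{Re}\langle\dot X,X\rangle\big)\le(\beta-1)W .$$
Since $\int_0^\infty\beta\le4\pi ny_0$, we get $W(t)\lesssim e^{-t}W(0)$. ∎

Put $H_n(t)=\int_0^te^{-u\Delta}f_n\,du$. Let $p_\vartheta(t)=e^{-\vartheta t}$ for $0\le\vartheta<\frac12$, and let $p_{1/2}(t)=(1+t)e^{-t/2}$.

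**Lemma 5.** *The following hold uniformly on $K$, for $t\ge0$.*

(a) *For $n\ge0$, $\dot L_n\lesssim1$ and $\Delta L_n\lesssim1$.*

(b) *For $n\ge1$, $L_n-H_n\lesssim1$, and $L_n(t)-H_n(t)\to0$ as $t\to\infty$.*

(c) *If $n\ge1$ and $\theta>0$, then $L_n(t)-\Delta^{-1}f_n\lesssim p_\theta(t)$.*

*Proof.* For $0\le\Lambda\le1$, consider the operator $\partial_t^2+(1+\beta)\partial_t+\Lambda$. Let $m_0,m_1$ be its null solutions with initial data $(1,0)$ and $(0,1)$. Let $m$ be the solution with right side $1$ and zero initial data. Then $\Lambda m=1-m_0$. By Lemma 3, $X=\Pi_0U_n$ is given by
$$X(t)=m_0(t,\Delta)X(0)+m_1(t,\Delta)\dot X(0)+m(t,\Delta)\Pi_0f_n.\tag{12}$$
As in Lemma 4, the vectors $X(0)$, $\dot X(0)$ and $\Pi_0f_n$ have norm $\lesssim1$. For $n\ge1$ they are orthogonal to $\ker\Delta$.

We claim that, for $0\le\vartheta\le\frac12$ and $\vartheta(1-\vartheta)\le\Lambda\le1$,
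$$|m_i|+|\dot m_i|\le C_\vartheta e^{C_\vartheta ny_0}p_\vartheta(t)\qquad(i=0,1).\tag{13}$$
When $\beta=0$, this follows from the solutions $e^{-t/2}\cosh\nu t$ and $e^{-t/2}\nu^{-1}\sinh\nu t$, where $\nu^2=\frac14-\Lambda$. The general case follows from Duhamel's formula and Gronwall's inequality, because
$$p_\vartheta(t-u)p_\vartheta(u)\le(1+u)p_\vartheta(t),\qquad\int_0^\infty(1+u)\beta(u)\,du\le8\pi ny_0 .$$

Next, $\dot m_0^2+\Lambda m_0^2$ is nonincreasing, so $|m_0|\le1$. Since $\ddot m+(1+\beta)\dot m=m_0$, we get $|\dot m|\le1$. The function $w=m+\dot m$ satisfies $\dot w+\Lambda w=1+(\Lambda-\beta)\dot m$. Integrating this equation gives
$$\Big|m(t,\Lambda)-\int_0^te^{-u\Lambda}du\Big|\le2+4\pi ny_0.\tag{14}$$
For fixed $\Lambda>0$, (13) shows that $m_0$, $m_1$ and the left side of (14) tend to zero.

On the range of $\Pi_0$, (3) turns $L^2$ bounds into uniform bounds on $K$. Part (a) now follows from (12), from (13) with $\vartheta=0$, and from $|\dot m|\le1$ and $\Lambda m=1-m_0$. Part (c) follows from (12), from (13) with $\vartheta=\theta$, and from $m-1/\Lambda=-m_0/\Lambda$.

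For (b), the component $\Pi_0(L_n-H_n)$ is handled by (12)–(14) and dominated convergence. The other component is $\Delta^{-1}e^{-t\Delta}(1-\Pi_0)f_n$, which is $\lesssim e^{-t}$ by (3). ∎

**Lemma 6.** *For $n\ge0$ and $t,k\ge3$:*

(a) *$Y_n(t)\lesssim e^{-t/3}$ on $K$.*

(b) $\big\|\sup_{k\le t\le k+1}|Y_n(t)|\big\|_{L^2(K)}\lesssim ke^{-k/2}$.

*Proof.* (a) Use (3) for $T\le1/\delta$ and the first bound of (5) for $T>1/\delta$. Lemma 4 then gives, for all $t\ge0$,
$$A_\delta Y_n(t)\lesssim e^{-t/2}\delta^{-1/2}\quad\text{on }K.\tag{15}$$
Take $\delta=e^{-t/3}$, so that the right side equals $\delta$.

Let $\Sigma(\tau)$ be the sum of $\operatorname{Im}\gamma\tau$ over the cosets with $|\log(\operatorname{Im}\gamma\tau/\varepsilon)|\le\delta$. The function $\log\operatorname{Im}$ is $1$-Lipschitz for the hyperbolic metric. So positivity, (15) and Lemma 5(a) give
$$\Sigma\ll A_\delta\big(U_0(t+3\delta)-U_0(t-3\delta)\big)\ll\delta .$$

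Since $\phi_n$ is harmonic, $A_\delta$ changes only those terms on the left of (11) that occur in $\Sigma$. As $\psi_n(y)\lesssim y$ for $y\le y_0$, the total change is $\lesssim\Sigma$. By (5) and Lemma 5(a), $A_\delta$ changes $\mathsf P[\chi\phi_n]$ and $L_n$ by $\lesssim\delta^2$. Hence $Y_n-A_\delta Y_n\lesssim\delta$, and (15) finishes the proof.

(b) On a unit interval, $\sup|F|^2\le\int(|F|^2+2|F||\dot F|)$. Integrating over $M$ and using Lemma 4 gives, for every $T$,
$$\Big\|\sup_{k\le t\le k+1}|Y_{n,T}(t)|\Big\|\lesssim e^{-k/2}.$$
Let $N=\lceil e^{k/2}\rceil$ and $t_i=k+i/N$ for $0\le i\le N$. Summing squares over $i$, Lemma 4 also gives
$$\Big\|\max_i|Y_{n,T}(t_i)|\Big\|\lesssim(N/T)^{1/2}e^{-k/2}.$$
Use the first bound for the $O(k)$ values $T\le N$, and the second for the others. This yields $\|\max_i|Y_n(t_i)|\|\lesssim ke^{-k/2}$.

For $t_i\le t\le t_{i+1}$ we have $U_n(t)-U_n(t_i)\lesssim U_0(t_{i+1})-U_0(t_i)$. By Lemma 5(a), on $K$,
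$$Y_n(t)-Y_n(t_i)\lesssim\max_j|Y_0(t_j)|+1/N .$$
This proves (b). ∎

## 5. Proofs of Theorems B and D

Fix $y_1>0$. Choose $y_0$ so small that $cy_0<\pi y_1$, where $c$ is large enough for all the estimates written with $\lesssim$.

Let $\mathcal F$ be as in Theorem A. By (6), $R_\lambda f_n$ converges along the corresponding subsequence. Its limit $u_n$ satisfies $u_n\lesssim1$, by Lemma 2(a). Expanding the geometric series in $S_\varepsilon$ and using (11), we get for $y>\operatorname{ht}\tau$
$$S_\varepsilon(z,\tau)-\mathcal F(z,\tau)=\sum_{n\ge1}\big(U_n(t)-u_n\big)(\tau)\,q^n.\tag{16}$$

We use two facts about a bounded function $h$ with $|h(u)|\le C/u$. The first is the elementary inequality
$$\Big|\int_0^th(u)\,du-\int_0^\infty e^{-u/t}h(u)\,du\Big|\le2C.$$
The second is the pair of theorems of Abel and Littlewood [Ko, Chapter I]: either of these two integrals converges as $t\to\infty$ if and only if the other does, and the limits agree.

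**Proof of Theorem B.** By Lemma 2(c), these facts apply to $h(u)=e^{-u\Delta}f_n(\tau)$, with $C\lesssim1$. The two integrals are $H_n(t)(\tau)$ and $R_{1/t}f_n(\tau)$. So $H_n\lesssim1$. By Lemmas 5(b) and 6(a), uniformly on $K$,
$$U_n(t)\lesssim1\quad(t\ge3),\qquad U_n(t)-H_n(t)\to0.$$
The series (16) is therefore dominated by a constant multiple of $\sum e^{-\pi ny_1}$ on $y\ge y_1$. By analytic continuation, (16) holds there. Since $y_1$ is arbitrary, $S_\varepsilon$ is locally bounded on $D$.

By Lemma 2(b) and Littlewood's theorem,
$$H_n(t)(\tau)-H_n(t)(\tau')\to u_n(\tau)-u_n(\tau').$$
Dominated convergence in (16) proves the statement about differences.

If $\Gamma$ is regular, then (10) and Littlewood's theorem give $H_n(t)\to u_n$. The convergence is locally uniform, because $\Delta H_n=f_n-e^{-t\Delta}f_n$ is bounded. So $S_\varepsilon\to\mathcal F$ locally uniformly.

Conversely, suppose that $S_\varepsilon(\cdot,\tau)$ converges on an open set, and take $y_1$ small. By Vitali's theorem, (16) converges locally uniformly on $y>y_1$. So each $U_n(t)(\tau)$ converges, and hence so does each $H_n(t)(\tau)$. By Abel's theorem and (10), $\Gamma$ is regular. ∎

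**Proof of Theorem D.** If $\theta>0$, then $R_\lambda f_n\to\Delta^{-1}f_n$ in $L^2$, and so locally uniformly. Thus $\Gamma$ is regular and $u_n=\Delta^{-1}f_n$. Part (1) follows from (16) and Lemmas 5(c) and 6(a).

For (2), put
$$\mathcal M_k=\sum_{n\ge1}e^{-2\pi ny_1}\sup_{k\le t\le k+1}|Y_n(t)|.$$
By Lemma 6(b), $\sum_ke^k\mathcal M_k^2/(k\omega(k))^2$ is integrable on $K$. So $\mathcal M_k(\tau)\ll_\tau k\omega(k)e^{-k/2}$ for almost every $\tau\in K$. Combine this with (16) and Lemma 5(c), and take countably many $K$ and $y_1$.

For (3), fix $s_0$ on the line $\operatorname{Re}s=\frac12$ such that $s_0(1-s_0)$ is a cuspidal eigenvalue. We use the known meromorphic continuation of $j_{1,s}(\tau)$ for the modular group [Ne, Ni, Fa]. Its residue at $s_0$ is a nonzero multiple of $\sum_u\overline{c_u(-1)}\,u(\tau)$. Here $u$ runs over an orthonormal Hecke basis of the eigenspace, and $c_u(-1)\ne0$ is its Fourier coefficient of index $-1$. So $j_{1,s}(\tau)$ has a pole at $s_0$ for almost every $\tau$.

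Fix such a $\tau$, and suppose that $S_\varepsilon-\mathcal F=o(\varepsilon^{1/2})$ locally uniformly in $z$. Taking the first Fourier coefficient gives
$$r(v):=j_1(\tau)-\mathsf P[1_{y>v}\phi_1](\tau)=o(v^{1/2}).$$
The function $w_s(v)=\phi_{1,s}(iv)/\phi_1(iv)$ is $v^{s-1}$ times a function holomorphic in $s$ and smooth in $v\ge0$. For $y_*>\operatorname{ht}\tau$, partial summation gives
$$j_{1,s}(\tau)=w_s(y_*)r(y_*)-\int_0^{y_*}r(v)w_s'(v)\,dv .$$
The right side is holomorphic for $\operatorname{Re}s>\frac12$. At $s=s_0+\delta$ it is $o(1/\delta)$ as $\delta\to0^+$. This contradicts the pole. ∎

## 6. Regular and irregular groups

### Proof of Theorem C(1)

The case $\theta>0$ was treated in §5. For convergence type, $G_s$ increases to the locally integrable kernel $G_1$, and (10) applies. These two cases cover all finitely generated groups, since such a group is a lattice or is of the second kind. A normal subgroup of a finitely generated group is either finitely generated or of infinite index.

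It remains to treat a group of divergence type that has infinite index in its normaliser $\mathcal N$. Such a group is nonelementary, so $\mathcal N$ is discrete and $V=\infty$.

Fix $0\le\rho\in C_c^\infty(M)$ with $\int\rho=1$. Then $v_\lambda=R_\lambda\rho\to\infty$ pointwise. Put $a_\lambda=\sup v_\lambda-v_\lambda\ge0$. By Lemmas 1 and 2(b), this family is locally bounded and equicontinuous. By (4), its limit points as $\lambda\to0$ solve $\Delta a=-\rho$. Let $a,a'$ be two of them. We show that the harmonic function $h=a-a'$ is constant.

*The function $h$ is $\mathcal N$-invariant.* Take a real $f\in C_c^\infty(M)$ with $\int f=1$, and let $f'$ be its translate by an element of $\mathcal N$. Then
$$0=\langle R_\lambda f,f\rangle-\langle R_\lambda f',f'\rangle=\langle R_\lambda(f-f'),f+f'-2\rho\rangle-2\langle f-f',a_\lambda\rangle .$$
The first term on the right converges, by Lemma 2(b). Hence $\langle f-f',h\rangle=0$, which proves invariance.

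*The function $\Xi=\frac14\operatorname{sech}^2(h/2)|\nabla h|^2$ is integrable.* Put
$$w=-\log\frac{e^{-a}+e^{-a'}}2=\frac{a+a'}2-\log\cosh\frac h2 .$$
Then $w\ge0$ and $\Delta w=\Xi-\rho$. For $\xi\in C_c^\infty(M)$ with $0\le\xi\le\Xi$, Lemmas 1 and 2(a) give
$$w\ge R_\lambda(\xi-\rho)=\Big(\int\xi-1\Big)v_\lambda+O_\xi(1).$$
Letting $\lambda\to0$ gives $\int\xi\le1$. So $\int_M\Xi\le1$.

Since $\Xi$ is $\mathcal N$-invariant and $[\mathcal N:\Gamma]=\infty$, it follows that $\Xi=0$. So $h$ is constant. Therefore $\langle R_\lambda f_n,\rho\rangle=-\langle f_n,a_\lambda\rangle$ converges for $n\ge1$. By Lemma 2(b) and (10), $\Gamma$ is regular. ∎

### An averaging formula, and proof of (1)

From now on take $y_0=1$. Suppose that $J$ is harmonic on $M$ and that $b=J-\mathsf P[\chi\phi_n]$ is bounded. Then $\Delta b=f_n$, so Lemma 1 gives $R_\lambda f_n=b-\lambda R_\lambda b$. By (6),
$$j_{n,s}=J-\lambda R_\lambda b+o(1).\tag{17}$$

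The commutator subgroup of the modular group uniformises a once-punctured torus, with holomorphic differential $\eta^4dz$. So, in the Example, $\mathcal E$ identifies $M$ with the complement of a lattice in $\mathbb C$, and the cusp $\infty$ corresponds to $0$. Define polynomials $B_n$ by
$$\sum_{n\ge1}B_n(X)q^n=\frac{X\eta(6z)^4}{1-X\mathcal E(z)}.$$
Then $B_n(0)=0$, and Lagrange inversion gives $B_n(1/\mathcal E)=q^{-n}+O(1)$ at the cusp.

Apply (17) with $J=B_n(1/\mathcal E)$. The function $b$ is bounded and tends to zero as $|\mathcal E|\to\infty$. The sets $\{|\mathcal E|\le r\}$ have finite area, and $V=\infty$. So (4) gives $\lambda R_\lambda b\to0$. Thus $j_{n,s}\to B_n(1/\mathcal E)$, and (1) follows from Theorems A and B.

### Proof of Theorem C(2)

We construct a surface with two ends of infinite area, between which the average in (17) oscillates.

**Polygons.** Reflections in the sides of the ideal triangle $\mathfrak t_0=(\infty,0,\frac12)$ tessellate $\mathbb H$. The orientation-preserving subgroup of this reflection group is $\Gamma_0(4)/\{\pm1\}$. The triangles in the strip $0\le x\le\frac12$ form a tree with root $\mathfrak t_0$. Every other triangle $\mathfrak t$ has two children, and together with its descendants it fills a half-plane $\mathsf H(\mathfrak t)$.

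A subtree containing the root defines a convex polygon $\Omega$. This polygon is a fundamental domain for the group generated by the reflections in its sides. Let $\Gamma_\Omega\subset\Gamma_0(4)/\{\pm1\}$ be the orientation-preserving subgroup. It contains $z\mapsto z+1$, and its quotient surface is the double of $\Omega$.

Fix a smooth probability density $\rho$, supported in a small disc about an interior point $\tau_0$ of $\mathfrak t_0$. Let $\nu_{\Omega,\lambda}$ be the image, under the folding map $\mathbb H\to\Omega$, of the probability density $\lambda\int_{\mathbb H}g_s(\cdot,w)\rho(w)\,d\mu(w)$. Since $g_s\ll e^{-sd}$ for $d\ge1$, this density has mass $O(e^{-(s-1)r})$ outside $B(\tau_0,r)$.

Folding sends geodesics from $\tau_0$ to billiard paths of the same length. So it does not increase distance from $\tau_0$, and its restriction to $B(\tau_0,r)$ depends only on finitely many triangles. Consequently:

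(∗) *For fixed $\lambda$, the measures $\nu_{\Omega,\lambda}$ and $\nu_{\Omega',\lambda}$ are arbitrarily close in total variation if the two trees agree to sufficient depth.*

Call an infinite descending path a *zigzag* if it alternates between left and right children.

**Claim.** *If $\Omega$ consists of a half-plane $\mathsf H(\mathfrak t)$, one zigzag, and finitely many further triangles, then $\nu_{\Omega,\lambda}(\mathsf H(\mathfrak t))\to1$ as $\lambda\to0$.*

Let $Z=\Omega\setminus\mathsf H(\mathfrak t)$. The $i$-th and $(i+2)$-th edges crossed by a zigzag are a fixed positive distance apart. So $Z\cap B(\tau_0,r)$ has area $O(r)$. Regard $\rho$ as a function on $\Gamma_\Omega\backslash\mathbb H$, and take $r=A/\lambda$. By Cauchy–Schwarz,
$$\nu_{\Omega,\lambda}(Z)\ll\big(A\lambda\|R_\lambda\rho\|^2\big)^{1/2}+e^{-A/2}.$$
The group $\Gamma_\Omega$ is of the second kind, hence of convergence type. So the spectral measure $\mu_\rho$ of $\rho$ satisfies $\int\Lambda^{-1}d\mu_\rho<\infty$. By dominated convergence,
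$$\lambda\|R_\lambda\rho\|^2=\int\frac{\lambda}{(\Lambda+\lambda)^2}\,d\mu_\rho(\Lambda)\to0 .$$
Letting $A\to\infty$ proves the Claim.

**The construction.** Start with a finite tree that has two marked leaves $\mathfrak t_1^+,\mathfrak t_1^-$ at its maximal depth. Choose them so that their half-planes have disjoint closures in $\mathbb C$.

At stage $k$ we have a finite tree with marked leaves $\mathfrak t_k^\pm$ at its maximal depth. Let $\sigma$ be the sign of $(-1)^k$, and proceed as follows.

1. Add all descendants of $\mathfrak t_k^\sigma$, and add a zigzag below $\mathfrak t_k^{-\sigma}$.
2. By the Claim, choose $\lambda_k<1/k$ such that the resulting polygon $\Omega$ satisfies
$$\nu_{\Omega,\lambda_k}\big(\mathsf H(\mathfrak t_k^\sigma)\big)>1-1/k.\tag{18}$$
3. By (∗), choose a larger depth such that (18) holds for every tree agreeing with this one to that depth.
4. Truncate at that depth, and mark a descendant $\mathfrak t_{k+1}^\pm$ of each of $\mathfrak t_k^\pm$ at that depth.

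Let $\Omega$ be the union of these finite trees, and let $\Gamma=\Gamma_\Omega$. Then (18) holds for all $k$. The half-planes $\mathsf H(\mathfrak t_k^\pm)$ shrink to two distinct real points $\xi_\pm$. So $\nu_{\Omega,\lambda_k}$ tends weakly to the point mass at $\xi_+$ along even $k$, and to the point mass at $\xi_-$ along odd $k$.

**Divergence.** The interior of $\Omega$ is a Jordan domain, since it is convex in the Klein model. Map it conformally onto the lower half-plane by a function $J$ with $J(\infty)=\infty$. By Carathéodory's theorem, $J$ extends to a homeomorphism of the closures. So $J(\xi_+)$ and $J(\xi_-)$ are distinct real numbers.

By Schwarz reflection, $J$ extends to an injective holomorphic function on $M$. After multiplication by a real constant, $J=q^{-1}+O(1)$ at the cusp. Then $b=J-\mathsf P[\chi\phi_1]$ is bounded. Its real part is invariant under the reflections, and $b=J$ on $\Omega\cap\{y\le1\}$. By (17),
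$$\operatorname{Re}\langle j_{1,s},\rho\rangle=\operatorname{Re}\langle J,\rho\rangle-\int_\Omega\operatorname{Re}b\;d\nu_{\Omega,\lambda}+o(1).$$
Along $\lambda_k$, the last integral has the two distinct limit points $J(\xi_\pm)$. The differences $j_{1,s}(\tau)-j_{1,s}(\tau')$ converge locally uniformly, so $j_{1,s}(\tau)$ converges for no $\tau$.

By part (1), $\Gamma$ is of divergence type. Its limit set is therefore the whole circle. ∎
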